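\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{main}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\ph}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Singular compounds of random walks on hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every non-elementary hyperbolic group and every left-invariant hyperbolic distance quasi-isometric to a word distance, we construct two random walks whose harmonic measures lie in the conformal class, while all their mixed compounds (in particular, convolutions and proper convex combinations) have singular harmonic measures. This extends to all hyperbolic groups a theorem of Forghani and Kaimanovich on the modular group. We also show that a symmetric walk with a finite first moment and any of its conjugates by a long enough element have only singular mixed compounds. This gives finitely supported symmetric examples on every such group and answers a question of the same authors. Finally, we realize the Patterson measure of any strongly hyperbolic distance as the harmonic measure of a symmetric walk with an exponential moment.
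\end{abstract}

\maketitle

\section*{Introduction}

\textbf{\S 1. Compounds and measure classes.} Throughout the paper $G$ is a non-elementary word hyperbolic group. A probability measure $\mu$ on $G$ is \textsf{non-degenerate} if its support generates $G$ as a semigroup. The boundary $\p G$ then carries exactly one probability measure $\nu$ with $\mu*\nu=\nu$, the \textsf{harmonic measure} of $\mu$.

A \textsf{compound} of two step distributions $\mu_1,\mu_2$ is a finite convex combination
$$
\mu=\sum_u c_u\,\mu_{u_1}*\dots*\mu_{u_k}\;,\qquad c_u>0\;,
$$
indexed by non-empty words $u=u_1\dots u_k$ in the letters $1,2$. We call it \textsf{mixed} if both letters occur. The simplest mixed compounds are $\mu_1*\mu_2$ and $t\mu_1+(1-t)\mu_2$ with $0<t<1$. A harmonic measure shared by $\mu_1$ and $\mu_2$ is inherited by all compounds. We are concerned with what happens when only the measure \emph{class} is shared.

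Call a distance $\rho$ on $G$ \textsf{admissible} if it is left-invariant, Gromov hyperbolic, and quasi-isometric to a word distance. It determines a \textsf{conformal measure class} on $\p G$, and $\mu$ is \textsf{$\rho$-filling} if its harmonic measure belongs to this class. If $\mu$ has a finite first moment, then its asymptotic entropy $h$, its rate of escape $\ell_\rho$, and the growth rate $v$ of $\rho$ satisfy $h\le v\ell_\rho$. When $h=v\ell_\rho>0$ one says that $\mu$ has \textsf{maximal entropy}.

\medskip

\textbf{\S 2. Earlier work.} \textsc{Forghani -- Kaimanovich} \cite{FK} proved, by an explicit computation, that the filling measures on $\mathbb Z_2*\mathbb Z_3$ with its standard word distance are closed neither under convex combinations nor under convolutions. They suggested that the same should happen on all hyperbolic groups. Their examples are not symmetric, and they asked \cite[Question G]{FK} whether a convex combination of two \emph{symmetric} filling measures has to be filling. \textsc{Forghani -- Frisch} \cite{FF} have since shown that Liouville measures do not form a convex set on any amenable group which is not hyper-FC-central. We know of no further examples on hyperbolic groups.

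Filling measures themselves are not easy to come by. A finitely supported symmetric measure is filling for its own Green distance, see \textsc{Blach\`ere -- Ha\"{\i}ssinsky -- Mathieu} \cite{BHM}. On the other hand, no finitely supported measure is filling for a word distance unless $G$ is virtually free, by \textsc{Gou\"ezel -- Math\'eus -- Maucourant} \cite{GMM}; for Riemannian distances see the recent work \cite{Benard,Bogachev,KT} on the singularity conjecture. Infinitely supported filling measures were constructed by \textsc{Connell -- Muchnik} \cite{CM} when the Radon -- Nikodym derivatives of a quasi-conformal measure are continuous. \textsc{Li} \cite[Appendix]{LNP} obtained an exponential moment for convex cocompact Kleinian groups. For the harmonic measure of Brownian motion a symmetric step distribution is provided by \textsc{Ballmann -- Ledrappier} \cite{BL}, but in general Connell and Muchnik left the existence of a symmetric one open.\footnote{A symmetric version for CAT$(-1)$ spaces, with a finite first moment, is quoted in the introduction of \cite{Boucher}. We know of no published proof.}

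\medskip

\textbf{\S 3. The results.} The phenomenon found in \cite{FK} occurs for all groups, all distances, and all compounds at once.

\begin{main}
For every non-elementary hyperbolic group $G$ and every admissible distance $\rho$ there are non-degenerate $\rho$-filling probability measures $\mu_1,\mu_2$ such that the harmonic measure of every mixed compound of $\mu_1$ and $\mu_2$ is singular with respect to the conformal class of $\rho$.
\end{main}

Under a moment condition such pairs are the rule. Call a subset of $G$ \textsf{spread} if it is not contained in a coset of an \textsf{elementary} (finite or virtually cyclic) subgroup, and call a measure spread if its support is. A non-degenerate measure is spread if it is symmetric or charges the identity $e$. Note that conjugating a non-degenerate step distribution changes neither the class of its harmonic measure, nor its entropy, nor its rate of escape.

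\begin{thmA}
Let $\mu_1,\mu_2$ be non-degenerate spread probability measures on $G$ with finite first moments (the case $\mu_1=\mu_2$ is allowed). For all but finitely many $g\in G$, every mixed compound $\mu$ of $\mu_1$ and $g\mu_2g^{-1}$ has the following properties.
\begin{enumerate}
\item[(i)] If the harmonic measures of $\mu_1$ and $\mu_2$ are equivalent, then the harmonic measure of $\mu$ is singular with respect to them.
\item[(ii)] If $\mu_1$ and $\mu_2$ have maximal entropy for an admissible distance, then $\mu$ does not.
\end{enumerate}
For convex combinations the measures need not be assumed spread.
\end{thmA}

The exceptional set does not depend on the compound, so that arbitrarily small proportions of either measure are covered. The moment condition cannot be dropped (Proposition \ref{prp:sharp}). The next theorem supplies symmetric measures to which Theorem A applies. It covers, for instance, the orbit distances of free convex cocompact actions on CAT$(-1)$ spaces.

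\begin{thmB}
The Patterson measure of any strongly hyperbolic admissible distance $\rho$ is the harmonic measure of a symmetric fully supported probability measure $\mu$ with $\mu(x)\le Ce^{-(v+\beta)\rho(e,x)}$ for some $C,\beta>0$.
\end{thmB}

Taking $\mu_1=\mu_2$ in Theorem A gives a negative answer to Question G of \cite{FK} on every non-elementary hyperbolic group.

\begin{cor}
The measures in the Main Theorem can be chosen
\begin{enumerate}
\item[(i)] symmetric and finitely supported, whenever there is one non-degenerate $\rho$-filling measure with these properties;
\item[(ii)] symmetric and with an exponential moment, whenever $\rho$ is strongly hyperbolic.
\end{enumerate}
\end{cor}

Case (i) includes the Green distance of any symmetric finitely supported non-degenerate walk on any $G$. It also includes the standard word distances on free groups and on $\mathbb Z_2*\mathbb Z_3$, for which the simple random walk is filling.

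\medskip

\textbf{\S 4. What remains open.} For a general $\rho$ our measures are not symmetric, and we have no bound on their moments. Finite support is impossible in general by \cite{GMM}, but we do not know whether symmetry can always be achieved. By Theorem A, one symmetric non-degenerate filling measure with a finite first moment would suffice. We have not constructed one for word distances on groups which are not virtually free.

\medskip

\textbf{\S 5. The constructions.} Conjugation by a generator was used in \cite{FK} to treat convolutions. In Theorem A the conjugating element $g$ is long, and it is inserted into the sample path at every switch between the two step distributions. We compare two word distances, the second of which has all subwords of $g$ among its generators. An insertion is almost free in the second distance and expensive in the first. It therefore changes the ratio of the two rates of escape, which is an invariant of the measure class (the local intersection number of \textsc{Cantrell -- Tanaka} \cite{CT}).

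In Theorem B we prescribe the Green function instead of the step distribution, which makes symmetry automatic. The point is to prove that the resulting step distribution is positive.

The measures in the Main Theorem are lacunary mixtures in the manner of \textsc{Kaimanovich -- Vershik} \cite{KV} and \textsc{Rosenblatt} \cite{Ros}. The idea of letting the scales of one measure obstruct those of the other appears in \cite{FF}. Here $\mu_1$ occasionally creates a sharp spike of the boundary density and then averages it out by a longer step. The steps of $\mu_2$ are harmless on their own, but they end with a rare word. A spike attached to this word can no longer be averaged out by $\mu_1$.

\medskip

\textbf{\S 6. Organization of the paper.} Section \ref{sec:pre} collects the background. Theorems A and B are proved in Sections \ref{sec:A} and \ref{sec:B}, and the Main Theorem in Section \ref{sec:M}. These three sections are independent of each other.

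\section{Hyperbolic groups and their boundary measures}\label{sec:pre}

\subsection{Gromov products}

Fix a finite symmetric generating set $S$ with word distance $d$ and word length $|\cdot|$. We write $[x,y]$ for a geodesic in the Cayley graph. For an admissible $\rho$ put $\rho(x)=\rho(e,x)$,
$$
(x|y)_z=\tfrac12\bigl(\rho(z,x)+\rho(z,y)-\rho(x,y)\bigr)\;,\qquad (x|y)=(x|y)_e\;.
$$
Then
\begin{equation}\label{eq:hyp}
\rho(xy)=\rho(x)+\rho(y)-2(x^{-1}|y)\;,\qquad (x|y)\ge\min\{(x|z),(z|y)\}-\de\;,
\end{equation}
and the Gromov product extends in the usual way to $\ol G=G\cup\p G$. By the Morse lemma, word geodesics are $\rho$-geodesics up to an additive constant, and $(x|y)_z$ is the $\rho$-distance from $z$ to $[x,y]$ up to an additive constant. The stabilizers of boundary points are elementary, and every non-elementary subgroup contains free subgroups of all finite ranks. The letters $c,C$ denote positive constants which may change from line to line.

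\begin{lem}\label{lem:dir}
Let $T\subset G$ be finite. There is $R$ such that for all $x,y\in\ol G$ the inequality $(x|ty)>R$ holds
\begin{enumerate}
\item[(i)] not for all $t\in T$, if $T$ is spread;
\item[(ii)] for at most two $t\in T$, if $T$ is a free basis of a free subgroup.
\end{enumerate}
\end{lem}

\begin{proof}
If $(x_n|ty_n)\to\infty$ for all $t$ in a subset $T'\subset T$, then by compactness there are $\xi,\eta\in\p G$ with $t\eta=\xi$ for all $t\in T'$. Hence $T'$ lies in a coset of the stabilizer of $\eta$ and is not spread. It remains to note that any three elements of a free basis form a spread set.
\end{proof}

\subsection{Conformal measures}

Rescale $\rho$ so that $v=1$. By \textsc{Coornaert} \cite{Coo} (see \cite[Section 2]{BHM} for non-geodesic distances), the ball of radius $n$ has at most $Ce^n$ elements, and the conformal class contains a non-atomic ergodic probability measure $\la$ with
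\begin{equation}\label{eq:conf}
c\,e^{2(z|\xi)-\rho(z)}\le K_z(\xi)=\frac{dz\la}{d\la}(\xi)\le Ce^{2(z|\xi)-\rho(z)}\;.
\end{equation}
If $(x|y)\ge r\ge0$, then $[e,x]$ passes close to a point of $[e,y]$ at distance about $r$ from $e$. Therefore, for all $y\in G$ and all real $n,r$,
\begin{equation}\label{eq:count}
\#\{x\in G:\rho(x)\le n,\ (x|y)\ge r\}\le Ce^{n-r}\;.
\end{equation}

\subsection{Random walks}\label{sec:rw}

Let $w_n=s_1\cdots s_n$ be the random walk with step distribution $\mu$, and suppose that $\supp\mu$ generates a non-elementary subgroup. We use the following facts from \textsc{Kaimanovich} \cite[Section 7]{Kai}. Almost surely $w_n$ converges to a point of $\p G$, whose law is the unique $\mu$-stationary probability measure. If $\mu$ has a finite first moment, then $\ell(\mu)=\lim\E|w_n|/n$ is positive, and almost surely
\begin{equation}\label{eq:ray}
d\bigl(w_n,\gamma(\lfloor n\ell(\mu)\rfloor)\bigr)=o(n)
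\end{equation}
for a geodesic ray $\gamma$ from $e$ to $\lim w_n$. The harmonic measure of a non-degenerate $\mu$ is quasi-invariant. Since $\la$ is ergodic, such a $\mu$ is filling as soon as it has a stationary probability measure $\nu\ll\la$.

A set $\Sigma$ is spread precisely when $\Sigma^{-1}\Sigma$ generates a non-elementary subgroup. Thus every spread set has a finite spread subset, and the reflection $\check\mu(x)=\mu(x^{-1})$ of a spread measure is spread. By the theorem of \textsc{Kesten} \cite{Kes} applied to $\check\mu*\mu$, convolution by a spread measure has norm less than $1$ on $\ell^2(G)$.

\section{Compounds with a conjugate}\label{sec:A}

In this section $\mu_1,\mu_2$ are as in Theorem A, and Gromov products refer to $d$. Constants depend only on $G,S,\mu_1,\mu_2$, and never on $g$ or on the compound. A \textsf{step} is a random element with law $\mu_1$ or $\mu_2$. By Section \ref{sec:rw} there is $r<1$ such that
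\begin{equation}\label{eq:atom}
\P(X=x)\le r^{j}\qquad\forall\,x\in G
\end{equation}
whenever $X$ is a product of $j$ independent steps and of any fixed group elements.

\subsection{Deviation estimates}

The first assertion below is a special case of the deviation inequalities of \textsc{Choi} \cite{Choi}. We include a short proof.

\begin{lem}\label{lem:dev}
There are $K,k_0,C$ with the following property. If $w_n$ is the walk of $\mu_i$, $i=1,2$, then $\E(x|w_n)\le K$ and $\E(x|w_n^{-1})\le K$ for all $x\in G$ and $n\ge1$. Moreover, for all $x,y\in G$,
\begin{align}
\E|xw_n|&\ge|x|+n\ell(\mu_i)-2K\;,\label{eq:run}\\
\E|xw_ny|&\ge|x|+n\ell(\mu_i)+\tfrac12|y|-C\qquad\text{if }n\ge k_0\;.\label{eq:glue}
\end{align}
\end{lem}

\begin{proof}
Every point of $[e,w_n]$ lies within $C\log(j+1)$ of the segment $w_{j-1}[e,s_j]$ for some $j\le n$. Indeed, thinness of the successive triangles with vertices $w_{2^m},w_{2^{m+1}},w_n$ places it within $C(m+1)$ of $[e,w_1]$ or of $[w_{2^m},w_{\min(2^{m+1},n)}]$ for some $m$. At most $m$ bisections of the time interval then place it within a further $Cm$ of a single step.

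At least $(x|w_n)$ vertices of $[e,x]$ are at bounded distance from $[e,w_n]$. Consequently
$$
(x|w_n)\le\sum_{j\le n}\#\{u\in N_j(s_j):w_{j-1}u\in[e,x]\}\;,
$$
where $N_j(s)$ is the $C\log(j+1)$-neighbourhood of $[e,s]$, which has at most $(|s|+1)(j+1)^C$ elements. The geodesic $[e,x]$ has at most one vertex of each length. So, for a fixed $u$, at most $2R+1$ elements $w$ with $|w|\le R$ satisfy $wu\in[e,x]$. Taking $R=r^{-j/2}$, we get from \eqref{eq:atom} and Markov's inequality
$$
\P\bigl(w_{j-1}u\in[e,x]\bigr)\le(2R+1)r^{j-1}+j\,\E|s_1|/R\le Cj\,r^{j/2}\;.
$$
Since $s_j$ is independent of $w_{j-1}$, it follows that $\E(x|w_n)\le C\sum_j(j+1)^Cr^{j/2}<\infty$. The same argument applies to $\check\mu_i$. Now \eqref{eq:run} follows from \eqref{eq:hyp} and the inequality $\E|w_n|\ge n\ell(\mu_i)$.

Put $R=16K$. If $k_0$ is large and $n\ge k_0$, then with probability at least $3/4$
$$
(x^{-1}|w_n)\le R\;,\qquad(w_n^{-1}|y)\le R\;,\qquad|w_n|>2R+\de\;.
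$$
On this event $(w_n^{-1}|(xw_n)^{-1})=|w_n|-(x^{-1}|w_n)>R+\de$, and so $((xw_n)^{-1}|y)\le R+\de$ by \eqref{eq:hyp}. This Gromov product never exceeds $|y|$, so its mean is at most $R+\de+|y|/4$. Together with \eqref{eq:hyp} and \eqref{eq:run} this gives \eqref{eq:glue}.
\end{proof}

\subsection{An auxiliary word distance}

Given $g$ with $|g|\ge2$, fix a geodesic word for $g$. Let $S_g$ consist of $S$, of the subwords of this word, and of their inverses. Denote by $d_g\le d$, $|\cdot|_g$, $(\cdot|\cdot)^g$ and $\ell_g$ the corresponding distance, length, Gromov product and rate of escape. The next lemma is a variant of the coning-off argument of \textsc{Kapovich -- Rafi} \cite{KR}.

\begin{lem}\label{lem:cone}
For all $x,z\in G$ one has $(x|z)^g\le(x|z)+C$. For the walk $w_n$ of $\mu_i$,
\begin{equation}\label{eq:lg}
\E|w_n|_g\le n\ell_g(\mu_i)+C\;,\qquad\ell_g(\mu_i)\ge c/\log|g|\;.
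\end{equation}
\end{lem}

\begin{proof}
Let $x=x_0,\dots,x_m=z$ be a $d_g$-geodesic. Let $y$ be a vertex of $[x,z]$ at the greatest $d_g$-distance $D$ from $\{x_j\}$. We claim that $D\le C$, and may assume that $D\ge1$.

Move from $y$ along $[x,z]$ in both directions until the $d_g$-distance from $y$ equals $2D$ or an endpoint is reached, and call the resulting points $y^\pm$. Join $y^\pm$ to the nearest points of $\{x_j\}$ by $d_g$-geodesics, and join these two points along $(x_j)$. This produces a chain of at most $8D$ elements of $S_g$ leading from $y^-$ to $y^+$, all of whose vertices are at $d_g$-distance at least $D$ from $y$. Replace each link by the $d$-geodesic labelled by the corresponding word. The vertices of this geodesic are within $d_g$-distance $1$ of the chain. By thinness of geodesic polygons, $y$ is within $d$-distance $C\log(8D)$ of one of these geodesics. Hence $D\le C\log(8D)+1$, which proves the claim.

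Thus $d_g(x,y)+d_g(y,z)\le d_g(x,z)+C$ for every vertex $y\in[x,z]$. Choosing $y$ with $|y|\le(x|z)+C$ gives the first assertion. By Lemma \ref{lem:dev} we then have
$$
\E|w_{(k+1)n}|_g\ge\E|w_{kn}|_g+\E|w_n|_g-C\qquad\forall\,k\ge0\;,
$$
which yields the first inequality in \eqref{eq:lg}. The second follows from $\#S_g\le C|g|^2$ and the bound $\P(|w_n|_g\le\ep n)\le(\#S_g+1)^{\ep n}r^n$.
\end{proof}

For a measure with a finite first moment whose support generates a non-elementary subgroup, put $\varkappa_g(\mu)=\ell_g(\mu)/\ell(\mu)$.

\begin{lem}\label{lem:inv}
If $\varkappa_g(\mu)\ne\varkappa_g(\mu')$, then the harmonic measures of $\mu$ and $\mu'$ are mutually singular, and $\mu,\mu'$ cannot both have maximal entropy for the same admissible distance.
\end{lem}

\begin{proof}
For $\xi\in\p G$ let $\Phi(\xi)=\limsup|\gamma(n)|_g/n$, where $\gamma$ is a geodesic ray from $e$ to $\xi$. This Borel function does not depend on the choice of rays. By \eqref{eq:ray} it equals $\varkappa_g(\mu)$ almost everywhere for the harmonic measure of $\mu$, which proves the first claim.

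For admissible $\rho,\rho_*$ and $a\in\mathbb R$, let $\vartheta(a)$ be the abscissa of convergence in $b$ of
$$
Z(a,b)=\sum_xe^{-a\rho_*(x)-b\rho(x)}\;.
$$
Then $\vartheta(0)=v$, and $\vartheta$ is continuously differentiable by \cite[Theorem 1.1]{CT}. For $b>\vartheta(a)$ the entropy of $w_n$ is at most $\E[a\rho_*(w_n)+b\rho(w_n)]+\log Z(a,b)$. Hence $h\le a\ell_{\rho_*}+\vartheta(a)\ell_\rho$ for all $a$. If $\mu$ has maximal entropy for $\rho$, then equality holds at $a=0$, so that $\ell_{\rho_*}/\ell_\rho=-\vartheta'(0)$. Taking $\rho_*=d_g$ and $\rho_*=d$, we see that $\varkappa_g$ has the same value for all measures of maximal entropy.
\end{proof}

\subsection{The effect of insertions}

A \textsf{run} is a product of one or more independent steps with the same law. The insertions counted below are analogous to the persistent segments of \textsc{Maher -- Tiozzo} \cite{MT} and to the pivotal times of \textsc{Gou\"ezel} \cite{Gou}.

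\begin{lem}\label{lem:ins}
Let $B=h_1V_1h_2\cdots V_{m-1}h_m$, where $m\ge1$, the elements $h_i\in\{g,g^{-1}\}$ are fixed, and the $V_i$ are independent runs. If $|g|$ is large enough, then $\E|B|\ge cm|g|/\log|g|$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:dir}(i) there is $p>0$ with the following property: for any $x,y\in G$, with probability at least $p$ a step $s$ satisfies $|s|\le C$ and $|xsy|\ge|x|+|y|-C$. Write $B=x_ih_iy_i$, and call $i$ \textsf{exposed} if
$$
|B|\ge|x_i|+|g|+|y_i|-C_0\;.
$$
Apply the above property first to the last step of $V_{i-1}$ and the product $x_ih_i$, and then to the first step of $V_i$ and the product $B$ (omitting a run which does not exist). For a suitable $C_0$ this shows that each $i$ is exposed with probability at least $p^2$.

Suppose that $i,j$ are exposed and $|x_i|\le|x_j|\le|x_i|+|g|$. Let $z$ be the point of $x_i[e,h_i]$ at distance $|x_j|-|x_i|$ from $x_i$. Then $|x_j|-C_0\le|z|\le|x_j|$, and both $z'=z$ and $z'=x_j$ satisfy $|z'|+d(z',B)\le|B|+C_0$. By \eqref{eq:hyp}, $d(z,x_j)\le C$. Therefore there is a fixed set $Q=Q^{-1}$ of cardinality at most $C|g|$ such that $x_i^{-1}x_j\in Q$ whenever $i,j$ are exposed and the intervals $J_i=[\,|x_i|,|x_i|+|g|\,]$ and $J_j$ meet.

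Consider only the indices congruent to $1$ modulo $L$, where $L=\lceil C\log|g|\rceil$ is so large that $\#Q\cdot r^L/(1-r^L)\le p^2/2$. By \eqref{eq:atom}, with probability at least $p^2/2$ such an index $i$ is exposed and satisfies $x_i^{-1}x_j\notin Q$ for all such indices $j>i$. The corresponding intervals $J_i$ are disjoint and lie in $[0,|B|+C_0]$. Hence $\E|B|+C_0\ge p^2m|g|/(2L)$, and $C_0$ is absorbed when $|g|$ is large.
\end{proof}

\begin{prp}\label{prp:rates}
Let $|g|$ be large enough. For every mixed compound $\mu$ of $\mu_1$ and $g\mu_2g^{-1}$ there are $a_1,a_2,\tau>0$, depending only on the coefficients $c_u$, such that
\begin{align*}
\ell_g(\mu)&\le a_1\ell_g(\mu_1)+a_2\ell_g(\mu_2)+C\tau\;,\\
\ell(\mu)&\ge a_1\ell(\mu_1)+a_2\ell(\mu_2)+\tau\bigl(c|g|/\log|g|-C\bigr)\;.
\end{align*}
\end{prp}

\begin{proof}
To sample $\mu^{*N}$, concatenate $N$ independent words with law $(c_u)$, and replace the letters $1,2$ by independent elements with laws $\mu_1$ and $g\mu_2g^{-1}$. Condition on the resulting sequence of letters. Let $n_i$ be the number of occurrences of the letter $i$, and let $m$ be the number of changes of letter. Up to a factor $g^{\pm1}$ at either end, the product equals
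$$
P=V_0h_1V_1\cdots h_mV_m\;,
$$
with independent runs $V_j$ and $h_j=g^{\pm1}$. Since $|g|_g=1$, inequality \eqref{eq:lg} gives
$$
\E|P|_g\le n_1\ell_g(\mu_1)+n_2\ell_g(\mu_2)+C(m+1)\;.
$$

Call a run long if it has at least $k_0$ steps. Cutting $P$ at the long runs among $V_1,\dots,V_{m-1}$, we can write
$$
P=V_0B_1V'_1B_2\cdots V'_{q-1}B_qV_m\;,
$$
where the $V'_j$ are long and the $B_j$ are as in Lemma \ref{lem:ins}. Apply \eqref{eq:glue} successively to the blocks $V'_jB_{j+1}$, conditionally on $B_{j+1}$ and on the preceding factors. Do the same for $V_0B_1$ if $V_0$ is long, and otherwise use $\E|V_0B_1|\ge\E|B_1|-C$. Apply \eqref{eq:run} to $V_m$. The short runs contain at most $k_0(m+1)$ steps in total, so
\begin{align*}
\E|P|&\ge n_1\ell(\mu_1)+n_2\ell(\mu_2)+\tfrac12\sum_j\E|B_j|-C(m+1)\\
&\ge n_1\ell(\mu_1)+n_2\ell(\mu_2)+cm|g|/\log|g|-C(m+1)\;.
\end{align*}
Now average over the letters, divide by $N$, and let $N\to\infty$. The limits $a_i=\lim\E n_i/N$ and $\tau=\lim\E m/N$ exist, and they are positive because the compound is mixed.
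\end{proof}

\subsection{Proof of Theorem A}

The support of a mixed compound $\mu$ contains a two-sided translate of $\supp\mu_1$. Thus $\mu$ is spread, and Section \ref{sec:rw} applies to it. Under the hypothesis of either (i) or (ii), Lemma \ref{lem:inv} shows that $\varkappa_g(\mu_1)=\varkappa_g(\mu_2)$. By \eqref{eq:lg} their common value $\varkappa$ lies between $c/\log|g|$ and $1$. Proposition \ref{prp:rates} then gives
$$
\varkappa\,\ell(\mu)-\ell_g(\mu)\ge\tau\bigl(c|g|/\log^2|g|-C\bigr)\;.
$$
The right-hand side is positive once $|g|$ exceeds a threshold independent of the compound. Hence $\varkappa_g(\mu)<\varkappa$, and both assertions follow from Lemma \ref{lem:inv}.

For convex combinations, replace each $\mu_i$ by the spread measure $\frac12(\de_e+\mu_i)$. Then $\mu$ is replaced by $\frac12(\de_e+\mu)$. This operation preserves harmonic measures and halves both the entropy and the rate of escape. \qed

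\begin{rem}
For fixed coefficients $c_u$ the entropy of $\mu$ is bounded independently of $g$, while $\ell(\mu)\to\infty$ as $|g|\to\infty$ by Proposition \ref{prp:rates}. So the ratio $h/\ell_\rho$ of the compound tends to zero.
\end{rem}

\section{Symmetric filling measures}\label{sec:B}

\subsection{The kernel}

Let $\rho$ be strongly hyperbolic, with $v=1$. Gromov products now refer to $\rho$. We need two properties of such distances, see \textsc{Nica -- \v Spakula} \cite{NS} and \cite[Section 2]{CT}. First, there is $a>0$ such that
\begin{equation}\label{eq:sh}
|\rho(x,z)+\rho(x',z')-\rho(x,z')-\rho(x',z)|\le Ce^{-a\rho(x,z)}
\end{equation}
whenever $x,x'$ and $z,z'$ are two pairs of neighbours in the Cayley graph. Second, the Patterson measure $\la$ satisfies $K_y(\xi)=\lim_{x\to\xi}e^{\rho(x)-\rho(y,x)}$.

Put $A(x)=e^{-\rho(x)}$. For a small $\ep>0$ we shall solve the equation
\begin{equation}\label{eq:green}
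\mu+\ep\,\mu*A=\ep A\;,
\end{equation}
which formally says that the Green function of $\mu$ is $\de_e+\ep A$. With $\mu=\ep\ph A$ it becomes
\begin{equation}\label{eq:phi}
\ph(x)+\ep\sum_y\ph(y)k(y,x)=1\;,\qquad k(y,x)=\frac{A(y)A(y^{-1}x)}{A(x)}=e^{-2(e|x)_y}\;.
\end{equation}
Let $E(y,x)=k(y,x)e^{-a(e|y)_x}$ and $b=\frac12\min\{a,1\}$.

\begin{lem}
For all $x,y\in G$ and every neighbour $x'$ of $x$,
\begin{gather}
|\log k(y,x')-\log k(y,x)|\le Ce^{-a(e|y)_x}\;,\qquad|k(y,x')-k(y,x)|\le CE(y,x)\;,\label{eq:var}\\
\sum_ye^{b\rho(x,y)}E(y,x)\le C\;.\label{eq:sum}
\end{gather}
\end{lem}

\begin{proof}
The difference of logarithms is a sum of the expressions from \eqref{eq:sh} over the edges $zz'$ of $[e,y]$. If $z_0$ is a point of $[e,y]$ nearest to $x$, then $\rho(x,z)\ge(e|y)_x+\rho(z,z_0)-C$. This gives the first inequality in \eqref{eq:var}, and the second follows from it.

With $i=(e|y)_x$ and $j=(e|x)_y$ we have $\rho(x,y)=i+j$ and $E(y,x)=e^{-ai-2j}$. By \eqref{eq:count}, translated by $x$, at most $Ce^j$ points $y$ have given integer parts of $i$ and $j$. So the sum in \eqref{eq:sum} is at most $C\sum_{i,j\ge0}e^{(b-a)i+(b-1)j}$.
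\end{proof}

\subsection{A positive solution}

\begin{lem}\label{lem:pos}
For all sufficiently small $\ep$, equation \eqref{eq:phi} has a solution with $0<\ph\le1$ and
\begin{equation}\label{eq:slow}
\ph(y)\le Ce^{b\rho(x,y)}\ph(x)\qquad\forall\,x,y\in G\;.
\end{equation}
\end{lem}

\begin{proof}
Let $\Lambda$ be a word ball centred at $e$. Let $\mathcal P$ be the set of real functions $\ph$ on $\Lambda$ such that
$$
\tfrac12\le\ph(e)\le2\;,\qquad|\ph(x')-\ph(x)|\le\eta\,\ph(x)\quad\text{for all neighbours }x,x'\in\Lambda\;,
$$
where $0<\eta<1$. This is a compact convex set of positive functions, with the constant $1$ in its interior. By thinness of triangles, any $x,y\in\Lambda$ are joined inside $\Lambda$ by a path of length at most $d(x,y)+C$. We can therefore fix $\eta$, independently of $\Lambda$, so that \eqref{eq:slow} holds on $\Lambda$ for all $\ph\in\mathcal P$.

Restrict both $x$ and $y$ in \eqref{eq:phi} to $\Lambda$. By \eqref{eq:var} and \eqref{eq:sum}, a solution $\ph\in\mathcal P$ of the restricted system satisfies
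$$
|\ph(x')-\ph(x)|\le C\ep\,\ph(x)\;,\qquad|\ph(e)-1|\le C\ep\;,
$$
where the second estimate uses $k(y,e)=E(y,e)$. Hence there is $\ep_0>0$, independent of $\Lambda$, such that no solution lies on the boundary of $\mathcal P$ for $0\le\ep\le\ep_0$. For $\ep=0$ the system reads $\ph=1$. By homotopy invariance of the Brouwer degree, it has a solution in $\mathcal P$ for each $\ep\le\ep_0$. This solution is at most $1$, by the equation itself.

Let $\Lambda$ increase to $G$ and take a pointwise limit along a subsequence. The limit satisfies \eqref{eq:slow} and $\ph(e)\ge\frac12$, so it is positive. It solves \eqref{eq:phi} by dominated convergence, since $\sum_yk(y,x)<\infty$ for every $x$.
\end{proof}

\begin{lem}\label{lem:decay}
This solution satisfies $\ph(x)\le C_\ep e^{-\beta\rho(x)}$ for some $\beta>0$.
\end{lem}

\begin{proof}
Let $e=x_0,\dots,x_n$ be a word geodesic, and let $m\le n$. We claim that for all $y$
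\begin{equation}\label{eq:mono}
k(y,x_n)\ge k(y,x_m)-CE(y,x_m)\;.
\end{equation}
If $(y|x_n)\ge\rho(x_m)$, then $(e|y)_{x_m}\le C$, and the right-hand side is non-positive for a suitable $C$. Otherwise $(y|x_l)$ is within a constant of $(y|x_n)$ for $m\le l\le n$, so that
$$
(e|y)_{x_l}=\rho(x_l)-(y|x_l)\ge(e|y)_{x_m}+c(l-m)-C\;.
$$
Summing the first inequality of \eqref{eq:var} over $l$ now gives \eqref{eq:mono}.

If $y=x_i$ with $m\le i\le n$, then $(e|y)_{x_m}\le C$ and $k(y,x_n)\ge c$. For these $y$ we may therefore add $c$ to the right-hand side of \eqref{eq:mono}. Using \eqref{eq:phi}, \eqref{eq:sum} and \eqref{eq:slow}, we obtain
$$
\ph(x_m)\ge\ph(x_m)-\ph(x_n)=\ep\sum_y\ph(y)\bigl(k(y,x_n)-k(y,x_m)\bigr)\ge\ep\Bigl(c\sum_{i=m}^n\ph(x_i)-C\ph(x_m)\Bigr)\;.
$$
Thus the sums $T_m=\sum_{i=m}^n\ph(x_i)$ satisfy $T_m\le C_\ep\ph(x_m)=C_\ep(T_m-T_{m+1})$ for some $C_\ep>1$. Hence $\ph(x_n)=T_n\le C_\ep(1-1/C_\ep)^n$.
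\end{proof}

\subsection{Proof of Theorem B}

The function $\mu=\ep\ph A$ is strictly positive, has the required decay, and solves \eqref{eq:green}. Equation \eqref{eq:phi} can be written as
$$
\sum_y\mu(y)e^{\rho(x)-\rho(y,x)}=\ep\sum_y\ph(y)k(y,x)=1-\ph(x)\;.
$$
By \eqref{eq:count}, the sum of $k(y,x)=e^{-2(\rho(y)-(x|y))}$ over $n\le\rho(y)<n+1$ is bounded uniformly in $n$ and $x$. By Lemma \ref{lem:decay} the above series therefore converges uniformly in $x$. Letting $x\to\xi$, we get $\sum_y\mu(y)K_y(\xi)=1$. This means that $\mu*\la=\la$, and in particular $\mu$ has total mass $1$.

Finally, $A$ is symmetric, so reflecting \eqref{eq:green} gives $\ep A*\check\mu=\ep A-\check\mu$. Computing $\ep\,\mu*A*\check\mu$ in two ways, we find
$$
(\ep A-\mu)*\check\mu=\mu*(\ep A-\check\mu)\;.
$$
Hence $A*\check\mu=\mu*A$, and so $\check\mu=\mu$. \qed

\section{Arbitrary admissible distances}\label{sec:M}

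Let $\rho$ be any admissible distance, with $v=1$, and let $\la$ be as in \eqref{eq:conf}. Gromov products refer to $\rho$, and $\|\cdot\|$ is the total variation norm. The \textsf{weight} of a finite set $\Om\subset G$ is $\wt(\Om)=\sum_{z\in\Om}e^{-\rho(z)}$.

\subsection{A criterion for absolute continuity}

Let $\mu=\sum_{k\ge0}p_k\si_k$, where the $\si_k$ are probability measures on $G$ and the $p_k>0$ sum to $1$. Given a probability measure $\kappa\ll\la$, put
\begin{equation}\label{eq:nuk}
t_k=\sum_{j\ge k}p_j\;,\qquad\alpha_k=\sum_{j<k}p_j\si_j\;,\qquad\nu_k=t_k\sum_{i\ge0}\alpha_k^{*i}*\kappa\;.
\end{equation}
Then $\nu_k\ll\la$ is a probability measure which does not depend on $\si_k,\si_{k+1},\dots$. We call it the \textsf{input} of the summand $\si_k$.

\begin{lem}\label{lem:crit}
If $\sum_k(p_k/t_{k+1})\,\|\si_k*\nu_k-\kappa\|<\infty$, then $\mu$ has a stationary probability measure $\nu\ll\la$.
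\end{lem}

\begin{proof}
We have $\nu_k-\alpha_k*\nu_k=t_k\kappa$. So $\Delta=\nu_{k+1}-\nu_k$ satisfies
$$
\Delta-\alpha_{k+1}*\Delta=p_k(\si_k*\nu_k-\kappa)\;.
$$
As $\alpha_{k+1}$ has mass $1-t_{k+1}$, this gives $t_{k+1}\|\Delta\|\le p_k\|\si_k*\nu_k-\kappa\|$. Thus $\nu_k$ converges in norm. The limit is stationary because $\|\mu*\nu_k-\nu_k\|\le2t_k$.
\end{proof}

\subsection{Steps ending with a marker}

The essential feature of the next lemma is that $W$ does not depend on $F$.

\begin{lem}\label{lem:mark}
Let $\mathcal K$ be a finite family of probability measures $\kappa\ll\la$, and let $\ep>0$. There is $W\ge1$ such that for every finite $F\subset G$ some finitely supported probability measure $\si$ on $G$ satisfies
$$
\|\si*\kappa-\la\|\le\ep\quad\forall\,\kappa\in\mathcal K\;,\qquad\wt(F\cdot\supp\si)\le W\;.
$$
\end{lem}

\begin{proof}
By approximation we may assume that the densities of all $\kappa\in\mathcal K$ are bounded by some $D\ge1$. We may also assume that $\ep<\frac12$, and it suffices to obtain $4\ep$ in place of $\ep$. The constants $c,C,R$ below depend only on $G,S,\rho$ and $\la$.

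(I) \emph{The marker.} By Lemma \ref{lem:dir}(i) there is $R$ such that for all $x',b\in G$ some $x$ with $\rho(x,x')\le R$ satisfies $(x^{-1}|b)\le R$. Let $f=\max_{u\in F}\rho(u)$. Choose $b$ so that $L=e^{\rho(b)}$ is larger than $f$ and than a suitable constant. Put
$$
X_N=\{x:N\le\rho(x)\le N+L,\ (x^{-1}|b)\le R\}\;,\qquad\zeta_N=\frac1L\sum_{x\in X_N}e^{-\rho(x)}\de_{xb}\;.
$$
For $x\in X_N$ and $z=xb$ we have
$$
\rho(x)+\rho(b)-2R\le\rho(z)\le\rho(x)+\rho(b)\;,\qquad(x|z)\ge\rho(x)-R\;.
$$
In particular, $\zeta_N(z)\le e^{-\rho(z)}$.

Let $N>f+R+\de$, $u\in F$ and $x\in X_N$. Then $((ux)^{-1}|x^{-1})\ge N-f>R+\de$, so $((ux)^{-1}|b)\le R+\de$ by \eqref{eq:hyp}. Since $N-f\le\rho(ux)\le N+L+f$, estimate \eqref{eq:count} gives
\begin{equation}\label{eq:wt}
\wt(FX_Nb)\le C(L+2f+1)/L\le C\;.
\end{equation}

(II) \emph{An $L^2$ bound.} We first show that for all $y\in G$ and $r\in\mathbb R$
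\begin{equation}\label{eq:carl}
\sum_{z\in X_Nb:\ (y|z)\ge r}e^{-\rho(z)}\le Ce^{-r}\;.
\end{equation}
If $z=xb$ occurs in this sum, then $(x|y)\ge\min\{\rho(x),r\}-C$. Split $X_N$ into the annuli $n\le\rho(x)<n+1$, of which there are at most $L+2$. By \eqref{eq:count}, an annulus contains at most $Ce^{n-r}$ such $x$ with $\rho(x)\ge r$, and each of them contributes at most $Ce^{-n}/L$. An annulus also contains at most $C$ such $x$ with $\rho(x)<r$. As $\rho(z)\ge r$ and $\rho(z)$ is within a constant of $n+\rho(b)$, their contributions form a geometric series with sum at most $Ce^{-r}$. This proves \eqref{eq:carl}.

For any $\xi$, one of $(z|\xi)$ and $(z'|\xi)$ is at most $(z|z')+C$. Hence, if $\rho(z)\le\rho(z')$, then \eqref{eq:conf} gives
$$
K_zK_{z'}\le Ce^{2(z|z')-\rho(z)}(K_z+K_{z'})\;,\qquad\int K_zK_{z'}\,d\la\le Ce^{2(z|z')-\rho(z)}\;.
$$
Group the points $z'$ according to the integer part $i$ of $\rho(z)-(z|z')$ and apply \eqref{eq:carl}. We obtain
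\begin{equation}\label{eq:L2}
\Bigl\|\frac{d(\zeta_N*\la)}{d\la}\Bigr\|_{L^2(\la)}^2\le C\sum_{z\in X_Nb}\ \sum_{i\ge0}e^{-2i}e^{i-\rho(z)}\le C\;.
\end{equation}

(III) \emph{The weak limit.} Pass to a subsequence along which $\zeta_N$ converges weakly on $\ol G$ to a measure $\theta$ on $\p G$. If $x\to\xi\in\p G$, then $xb\to\xi$, and $x\kappa\to\de_\xi$ for any non-atomic probability measure $\kappa$. Therefore $(\chi\zeta_N)*\kappa\to\chi\theta$ for every continuous function $\chi$ on $\ol G$, and also
$$
\frac1L\sum_{x\in X_N}e^{-\rho(x)}x\la\longrightarrow\theta\;.
$$
By \eqref{eq:L2}, $\theta=\psi\la$ with $\psi\in L^2(\la)$. By the choice of $R$, any geodesic ray from $e$ passes within a bounded distance of at least $cL$ points $x\in X_N$. Each of them satisfies $e^{-\rho(x)}K_x(\xi)\ge c$ at the endpoint $\xi$ of the ray. Hence $\psi\ge c$. Approximating $1/\psi$, we find a continuous $\chi$ on $\ol G$ with $0\le\chi\le1/c$ and $\|\chi\theta-\la\|\le\ep$.

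(IV) \emph{Averaging.} For $\kappa\in\mathcal K$ let $h_N$ be the density of $(\chi\zeta_N)*\kappa$. These densities are bounded by $CD$ in $L^2(\la)$, so they converge to $\chi\psi$ weakly in $L^2(\la)$. As in the Banach -- Saks theorem, for any $k$ we can successively choose large $N_1,\dots,N_k$ such that, for every $\kappa\in\mathcal K$, the pairwise scalar products of the functions $h_{N_i}-\chi\psi$ are at most $1/k$ in absolute value. Then
$$
\Bigl\|\frac1k\sum_ih_{N_i}-\chi\psi\Bigr\|_{L^2(\la)}^2\le\frac{CD^2}k\;.
$$
Take $k=\lceil CD^2/\ep^2\rceil$, which does not depend on $F$. The measure $\si'=\frac1k\sum_i\chi\zeta_{N_i}$ satisfies $\|\si'*\kappa-\la\|\le2\ep$, so its mass is within $2\ep$ of $1$. Its normalization $\si$ satisfies $\|\si*\kappa-\la\|\le4\ep$, and $\wt(F\cdot\supp\si)\le Ck$ by \eqref{eq:wt}.
\end{proof}

\subsection{The two step distributions}

Put $p_1=\frac18$ and
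$$
q_n=2^{-n}p_n\;,\qquad T_n=\Bigl\lceil\frac n{p_nq_n}\Bigr\rceil\;,\qquad p_{n+1}=\frac1{nT_n}\;,\qquad\ep_n=2^{-n}p_{n+1}\;.
$$
Then $p_{n+1}\le p_n/16$, so that $\sum_{m>n}(p_m+q_m)\le3p_{n+1}$. Let $\si_0$ be the uniform measure on $S\cup\{e\}$. Our measures will be
\begin{align*}
\mu_1&=p'\si_0+q_1A_1+p_1Q_1+q_2A_2+p_2Q_2+\cdots\;,\\
\mu_2&=p''\si_0+p_1M_1+p_2M_2+\cdots\;,
\end{align*}
where $p',p''>0$ make the total masses equal to $1$. We say that $A_n,Q_n,M_n$ have \textsf{level} $n$. Inputs are defined by \eqref{eq:nuk}, with $\kappa=\la$ and with the summands in the order shown.

Let $\tau_n$ be the uniform measure on a free basis of a free subgroup of rank $2nT_n$. By Lemma \ref{lem:dir}(ii) there is $R_n$ such that
\begin{equation}\label{eq:tau}
\tau_n\{t:(y|t\eta)>R_n\}\le\frac1{nT_n}\qquad\forall\,y\in G,\ \eta\in\p G\;.
\end{equation}
For a finite set $\Om\subset G$ and a Borel set $Y\subset\p G$, put
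$$
\Om\circ Y=\{z\eta:z\in\Om,\ \eta\in Y,\ (z^{-1}|\eta)\le R_n\}\;.
$$
By \eqref{eq:conf} there is $C_n\ge1$ such that
\begin{equation}\label{eq:circ}
\la(\Om\circ Y)\le C_n\wt(\Om)\,\la(Y)\;.
\end{equation}

Suppose that the summands of all levels below $n$ have been defined and are finitely supported. Then the input $\nu^{(n)}$ of $M_n$ is known. We make the following choices, in this order.
\begin{enumerate}
\item Let $W_n$ be the constant from Lemma \ref{lem:mark} for $\mathcal K=\{\tau_n*\nu^{(n)}\}$ and $\ep=\ep_n$.
\item Choose $a_n\in G$ so long that $\Lambda_n=(\supp\tau_n)\,a_n$ satisfies
\begin{equation}\label{eq:an}
T_n(C_nW_n)^{T_n}C_n\wt(\Lambda_n)\le1/n\;.
\end{equation}
Put $A_n=\de_{a_n}*\tau_n$.
\item The input of $Q_n$ is now known. Using Lemma \ref{lem:mark}, choose a finitely supported $Q_n$ which sends this input to within $\ep_n$ of $\la$.
\item Let $F_n$ be the set of products of at most $T_n$ elements from the supports of $\si_0$, $\tau_n$, $A_m,Q_m$ $(m\le n)$ and $M_m$ $(m<n)$. Let $\si_n$ be the measure provided by Lemma \ref{lem:mark} for the data of (1) and $F=F_n$. Put $M_n=\si_n*\tau_n$ and $\Om_n=F_n\cdot\supp\si_n$, so that $\wt(\Om_n)\le W_n$.
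\end{enumerate}

In the series of Lemma \ref{lem:crit}, the term of $A_n$ is at most $2q_n/p_n=2^{1-n}$. The terms of $Q_n$ and $M_n$ are at most $\ep_n/p_{n+1}=2^{-n}$. Therefore the non-degenerate measures $\mu_1$ and $\mu_2$ are both filling.

\subsection{Proof of the Main Theorem}

Let $\mu$ be a mixed compound of $\mu_1$ and $\mu_2$, with harmonic measure $\nu$. Put
$$
B_n=\bigcup_{m=1}^{T_n}\ \underbrace{\Om_n\circ\cdots\circ\Om_n}_{m}\circ\,\Lambda_n\circ\p G\;,
$$
where the operations are performed from right to left. By \eqref{eq:circ} and \eqref{eq:an}, $\la(B_n)\le1/n$. It remains to show that $\nu(B_n)\to1$.

Since $\nu=\mu^{*T_n}*\nu$, a $\nu$-distributed point can be sampled as follows. Concatenate $T_n$ independent words with law $(c_u)$. For each letter $i$ choose independently a \textsf{type}, that is, a summand of $\mu_i$, according to the coefficients of $\mu_i$. Choose independent elements $X_1,X_2,\dots,X_N$ with these laws, where $N\ge T_n$ is the number of letters. Finally, put $\xi=X_1\cdots X_N\eta$ with an independent $\eta$ of law $\nu$.

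With probability at least $1-3/n$, none of the first $T_n$ types has level above $n$. Since the compound is mixed, a concatenation of two words contains the pattern $21$ with positive probability. So there is $c_\mu>0$ such that, with probability tending to $1$, the first $T_n$ letters contain at least $c_\mu T_n$ disjoint copies of this pattern. Each copy independently receives the types $(M_n,A_n)$ with probability $p_nq_n$, and $(1-p_nq_n)^{c_\mu T_n}\le e^{-c_\mu n}$. Thus, with probability tending to $1$, there is $j<T_n$ such that $X_j$ has type $M_n$, $X_{j+1}$ has type $A_n$, and no earlier factor has level above $n$.

Condition on a sequence of types with this property. Let $i_1<\dots<i_m=j$ be the positions of type $M_n$ up to $j$. Write $X_{i_k}=z_kt_k$ and $X_{j+1}=a_nt_{m+1}$, where the $z_k$ have law $\si_n$, the $t_k$ have law $\tau_n$, and all of them are independent. With $t_0=e$ and $i_0=0$, put
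$$
y_k=t_{k-1}X_{i_{k-1}+1}\cdots X_{i_k-1}z_k\in\Om_n\quad(1\le k\le m)\;,\qquad y_{m+1}=t_ma_n\in\Lambda_n\;.
$$
For each $k\le m+1$ we have $\xi=y_1\cdots y_k\,t_k\eta_k$, where $\eta_k$ is the image of $\eta$ under the product of the factors following $t_k$. The element $t_k$ is independent of the pair $(y_k,\eta_k)$, and $m+1\le T_n$. So by \eqref{eq:tau}, with probability at least $1-1/n$,
$$
(y_k^{-1}|t_k\eta_k)\le R_n\qquad\text{for all }k\le m+1\;.
$$
Since $t_k\eta_k=y_{k+1}t_{k+1}\eta_{k+1}$ for $k\le m$, this event implies that $\xi\in B_n$. Hence $\nu(B_n)\to1$, and $\nu$ is singular with respect to $\la$. \qed

\subsection{The role of the first moment}

The same two lemmas show that Theorem A fails without a moment condition.

\begin{prp}\label{prp:sharp}
For every admissible $\rho$ there is a non-degenerate spread probability measure $\mu$ such that $\mu^g=\frac12(\mu+g\mu g^{-1})$ is $\rho$-filling for every $g\in G$, including $g=e$.
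\end{prp}

\begin{proof}
Enumerate $G$ as $g_1,g_2,\dots$. We construct $\mu=\sum_{k\ge0}2^{-k-1}\si_k$ inductively, starting from the uniform measure $\si_0$ on $S\cup\{e\}$. Put
$$
\si_k^g=\tfrac12(\si_k+g\si_kg^{-1})\;,\qquad\kappa^g=\tfrac12(\la+g\la)\;.
$$
Let $\nu_k^g$ be the inputs \eqref{eq:nuk} for $\mu^g=\sum_k2^{-k-1}\si_k^g$ and $\kappa=\kappa^g$. By Lemma \ref{lem:mark}, choose $\si_k$ so that it sends each of the measures $\nu_k^g$ and $g^{-1}\nu_k^g$, $g\in\{g_1,\dots,g_k\}$, to within $2^{-k}$ of $\la$. Then $\|\si_k^g*\nu_k^g-\kappa^g\|\le2^{-k}$ for each fixed $g$ and all large $k$, and Lemma \ref{lem:crit} applies.
\end{proof}

\end{document}
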